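# A dichotomy for closed graphs and the bounding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $G$ on a Polish space, let $\kappa(G)$ be the least size of a set not covered by countably many compact anticliques. Adams and Zapletal proved that $\mathfrak b<\kappa(G)$ can be forced if $G$ is a closed graph of countable loose number on a compact space. They asked for a characterization of the closed graphs for which this inequality is consistent. We give one. The inequality can be forced if and only if the space is $\sigma$-compact and $G$ omits one explicit closed graph. In that case $\aleph_1=\mathfrak b=\mathfrak a<\kappa(G)$ holds in a ccc extension, and one extension works for all such graphs. The new hypothesis is strictly weaker than countable loose number, and does not even imply countable chromatic number.

## 1. Introduction

A graph $G$ on a Polish space $X$ is *closed* if its union with the diagonal is closed in $X^2$. Write $N(y)$ for the set of neighbours of $y$, so that $y\notin N(y)$. An *anticlique* is a set containing no edge. Define:

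* $\kappa(G)$, the least size of a subset of $X$ not covered by countably many compact anticliques, or $\infty$ if there is no such subset;
* $\rho(G)$, the least number of compact anticliques covering $X$.

As usual, $\mathfrak b$, $\mathfrak d$ and $\mathfrak a$ are the bounding, dominating and almost disjointness numbers. Recall that $\mathfrak b\le\mathfrak a$.

For $D\subseteq X$, call $A\subseteq X$ *$D$-loose* if $y\notin\overline{A\cap N(y)}$ for every $y\in D$. Closed anticliques are $X$-loose. The graph has *countable loose number* if $X$ is a countable union of $X$-loose sets. This implies countable chromatic number [AZ, Theorem 3.4].

### Previous results

The main theorem of Adams and Zapletal is the following.

> **[AZ, Theorem 1.3].** If $G$ is a closed graph of countable loose number on a compact metrizable space, then $\mathfrak b<\kappa(G)$ in some generic extension.

Their proof preserves an unbounded sequence of length greater than $\omega_1$, so it does not give $\mathfrak b=\aleph_1$. They left the following problems open.

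* Characterize the closed graphs for which $\mathfrak b<\kappa(G)$ is consistent (Question 1.2).
* If $\mathfrak b<\kappa(G)$ can be forced, can one force $\aleph_1=\mathfrak b<\kappa(G)=\lambda$ for a prescribed regular $\lambda=\lambda^{\aleph_0}$ (Question 4.9)?
* Does ZFC prove $\kappa(G)\le\mathfrak b$ for a certain graph of Todorcevic (Example 5.1)?

Geschke [G] had covered closed graphs without perfect cliques by few anticliques using ccc forcing, without separating $\kappa(G)$ from $\mathfrak b$. The later theory of Fréchet-linked posets [Me, BCM], combined with [AZ, Theorem 3.9], yields $\mathfrak a=\aleph_1<\kappa(G)$, provided that the loose number stays countable throughout the iteration. Further classes of countably chromatic graphs are identified in [Z, CZ]. To my knowledge, countable loose number has remained the weakest known combinatorial hypothesis giving $\mathfrak b<\kappa(G)$.

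### New results

**Definition.** A *crowd* in $G$ is a nonempty set $Q\subseteq X$ without isolated points such that each $q\in Q$ is adjacent to all other points of $Q$ in some neighbourhood of $q$. A closed graph on $X$ is *tame* if $X$ is $\sigma$-compact and the graph has no crowd.

Identify $2^\omega$ with $\mathcal P(\omega)$. The *truncation graph* $\mathbb T$ joins each $x\subseteq\omega$ to every set $x\cap n$ different from $x$. This is the closed graph of [AZ, Example 5.2].

**Theorem A.** *For a closed graph $G$ on a Polish space $X$, the following are equivalent.*

1. *$G$ is tame.*
2. *$X$ is $\sigma$-compact, and there is no continuous injective homomorphism from $\mathbb T$ to $G$.*
3. *$X$ is $\sigma$-compact, and for every countable $D\subseteq X$ it is a countable union of $D$-loose sets.*
4. *$\mathfrak b<\kappa(G)$ in some generic extension.*
5. *$\aleph_1=\mathfrak b=\mathfrak a<\kappa(G)$ in some ccc extension.*
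6. *$\rho(G)<\mathfrak d$ in some generic extension.*

This answers Question 1.2. The implication (3)$\Rightarrow$(4) contains the theorem of Adams and Zapletal. Since $\mathbb T$ has an infinite clique, conditions (1)–(6) hold for every closed graph without infinite cliques on a $\sigma$-compact Polish space.

The next theorem computes both invariants for all closed graphs in a single model.

**Theorem B.** *Let $\mu\le\nu$ be uncountable regular cardinals, and let $\lambda\ge\nu$ satisfy $\lambda^{<\mu}=\lambda$. There is a ccc extension in which $\mathfrak b=\mathfrak a=\mu$ and $\mathfrak d=\mathfrak c=\lambda$, and in which every closed graph $G$ on a Polish space with $\kappa(G)\ne\infty$ has the following invariants.*

| Type of $G$ | $\kappa(G)$ | $\rho(G)$ |
|---|---|---|
| has a perfect clique | $\aleph_1$ | $\lambda$ |
| has no perfect clique and is not tame | $\mu$ | $\lambda$ |
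| tame | $\nu$ | $\nu$ |

Taking $\mu=\aleph_1<\nu=\lambda$ answers Question 4.9 affirmatively, apart from the degenerate case $\kappa(G)=\infty$.

We also prove the following in ZFC.

* There is a triangle-free closed graph on $2^\omega$ of uncountable chromatic number (Proposition 6.1). It is tame but has uncountable loose number.
* Todorcevic's graph satisfies $\kappa(G)\le\mathfrak b$ (Proposition 6.2).
* If $\kappa(G)\ne\infty$, then $\kappa(G)\le\mathfrak d$ (Proposition 5.1). So $\mathfrak b$ cannot be replaced by $\mathfrak d$ in (4).
* Conditions (1)–(3) do not imply (4) for $F_\sigma$ graphs, even those with finite components (Proposition 6.3).

Spaces, graphs and compact sets are reinterpreted in generic extensions through their codes. We use the standard description of $\mathfrak b$ and $\mathfrak d$ as the uniformity and the covering number of the $\sigma$-ideal generated by the compact subsets of $\omega^\omega\cong[\omega]^\omega$.

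## 2. The obstruction

In this section $G$ is a closed graph on a Polish space $X$ with a complete metric $d$. Note that $N(y)\cup\{y\}$ is closed for each $y$.

**Lemma 2.1.** *Let $\mathcal F$ be a nonempty family of nonempty subsets of $X$. Suppose that for each $A\in\mathcal F$ there is a point $y_A$ such that every neighbourhood of $y_A$ contains some $B\in\mathcal F$ with*
$$B\subseteq A\cap N(y_A),\qquad y_A\notin\overline B.$$
*Then there is a continuous injective homomorphism from $\mathbb T$ to $G$.*

*Proof.* The hypothesis implies $y_A\in\overline A$. For finite $s\subseteq\omega$ and $n>\max s$, write $sn=s\cup\{n\}$, where $\max\emptyset=-1$.

We choose sets $A_s\in\mathcal F$ recursively, and put $y_s=y_{A_s}$. Let $A_\emptyset$ be arbitrary. Given $A_s$, choose the sets $A_{sn}$ in increasing order of $n$ so that:

* $A_{sn}\subseteq A_s\cap N(y_s)$;
* $A_{sn}$ lies in the ball of radius $2^{-n}$ about $y_s$;
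* the closures $\overline{A_{sn}}$ are pairwise disjoint and omit $y_s$.

This is possible because, at each step, the finitely many closures already chosen have positive distance from $y_s$.

Put $\varphi(s)=y_s$ for finite $s$. For infinite $x$, let $\varphi(x)$ be the unique point of $\bigcap_k\overline{A_{x\cap k}}$. In both cases $\varphi(x)\in\overline{A_{x\cap k}}$ for every $k$.

We have $d(\varphi(x),y_{x\cap k})\le2^{-k}$, so $\varphi$ is continuous. Suppose that $x\ne x'$, and let $s$ be their longest common initial segment. Then $\varphi(x)$ and $\varphi(x')$ lie in different members of the disjoint family consisting of $\{y_s\}$ and the sets $\overline{A_{sn}}$. So $\varphi$ is injective.

Finally, let $s$ be a proper initial segment of $x$, and let $n=\min(x\setminus s)$. Then $\varphi(x)\in\overline{A_{sn}}\subseteq N(y_s)$, since $N(y_s)\cup\{y_s\}$ is closed and $y_s\notin\overline{A_{sn}}$. So $\varphi$ is a homomorphism. $\square$

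**Proposition 2.2.** *The following are equivalent.*

(a) *$G$ has a crowd.*

(b) *There is a continuous injective homomorphism from $\mathbb T$ to $G$.*

(c) *For some countable $D\subseteq X$, the space $X$ is not a countable union of $D$-loose sets.*

*These conditions imply $\kappa(G)\le\mathfrak b$ and $\rho(G)\ge\mathfrak d$.*

*Proof.* (a)$\Rightarrow$(b). Apply Lemma 2.1 to the nonempty relatively open subsets $A$ of a crowd, with $y_A$ any point of $A$.

(c)$\Rightarrow$(b). Let $\mathcal I$ be the $\sigma$-ideal generated by the $D$-loose sets, and let $\mathcal F=\mathcal P(X)\setminus\mathcal I$. Then $X\in\mathcal F$. Given $A\in\mathcal F$, we claim that there is $y\in D$ such that
$$A\cap N(y)\cap U\notin\mathcal I\quad\text{for every open }U\ni y.$$
Otherwise, choose for each $y\in D$ an open $U_y\ni y$ with $A\cap N(y)\cap U_y\in\mathcal I$. The set
$$A\setminus\bigcup_{y\in D}(N(y)\cap U_y)$$
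is $D$-loose. Since $D$ is countable, this gives $A\in\mathcal I$, a contradiction.

Let $y_A$ be such a point $y$. Each set $A\cap N(y)\cap U$ is a countable union of sets at positive distance from $y$, and one of these belongs to $\mathcal F$. So Lemma 2.1 applies.

Now assume (b), with homomorphism $\varphi$, and let $D=\{\varphi(s):s\text{ finite}\}$. The map $\varphi$ is a homeomorphism onto its range. In $\mathbb T$, each finite set $s$ is adjacent to all other points in some neighbourhood of $s$. Hence $D$ is a crowd, which proves (a).

For the same reason, if $A$ is $D$-loose, then no finite set is in the closure of $\varphi^{-1}[A]\cap[\omega]^\omega$. That closure is therefore a compact subset of $[\omega]^\omega$. It follows that fewer than $\mathfrak d$ many $D$-loose sets cannot cover $X$, which proves (c). It also follows that some set of size $\mathfrak b$ is not covered by countably many $D$-loose sets. Compact anticliques are $D$-loose, so both inequalities hold. This last computation is that of [AZ, Example 5.2]. $\square$

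**Corollary 2.3.** *Tameness, and the statement $\kappa(G)=\infty$, are absolute between a model and its generic extensions. If $G$ is not tame, then $\kappa(G)\le\mathfrak b$ and $\rho(G)\ge\mathfrak d$ in every generic extension.*

*Proof.* A countable dense subset of a crowd is a crowd. So the existence of a crowd is a $\Sigma^1_1$ statement about the codes of $X$ and $G$. The existence of a countable cover of $X$ by compact sets, or by compact anticliques, is a $\Sigma^1_2$ statement. Shoenfield's theorem gives the first assertion.

For the second, work in the extension. If $G$ has a crowd, use Proposition 2.2. If $X$ is not $\sigma$-compact, it contains a closed copy of $\omega^\omega$ by Hurewicz's theorem [K, 7.10]. Compact sets meet this copy in compact sets, and both inequalities follow. $\square$

## 3. A preservation theorem

Fix an uncountable regular cardinal $\mu$. We identify conditions of a poset with their images in its Boolean completion.

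**Definition.** Let $\mathbb B$ be a complete Boolean algebra and $R\subseteq\mathbb B$. A set $S\subseteq\mathbb B^+$ is *$R$-bounded* if, for every $E\subseteq R$ with $\bigvee E=1$, there is a finite $E_0\subseteq E$ such that each member of $S$ is compatible with some member of $E_0$.

A poset with completion $\mathbb B$ is *$\mu$-mild* if it is ccc and, for every countable $R\subseteq\mathbb B$, the set $\mathbb B^+$ is a union of fewer than $\mu$ many $R$-bounded sets.

For $\mu=\aleph_1$, this weakens a property of Brendle and Judah [BJ], which for ccc posets is equivalent to being $\sigma$-Fréchet-linked [Me]. The difference is that our cover may depend on $R$. This is what lets us use condition (3) of Theorem A in place of countable loose number.

We will use three observations about a ccc poset $P$.

* The upward closure of an $R$-bounded set is $R$-bounded. So it suffices to cover a dense set.
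* Every element of the completion is a join of countably many conditions. So it suffices to consider countable $R\subseteq P$.
* Singletons are $R$-bounded. So $P$ is $\mu$-mild if $|P|<\mu$.

**Theorem 3.1.** *A finite support iteration of $\mu$-mild posets is $\mu$-mild.*

*Proof.* The iteration $\langle P_\alpha,\dot Q_\alpha\rangle$ is ccc. Regard the completions $\mathbb B_\alpha$ as an increasing chain of complete subalgebras, with projections
$$\pi_\alpha(b)=\bigwedge\{c\in\mathbb B_\alpha:b\le c\}.$$
An element of $\mathbb B_\alpha$ is compatible with $b$ if and only if it is compatible with $\pi_\alpha(b)$. We argue by induction on the length $\gamma$. Fix a countable $R\subseteq\mathbb B_\gamma$, which we may assume is closed under finite joins.

*Case 1: $\gamma$ is a limit of countable cofinality.* Let $\langle\alpha_n\rangle$ be cofinal in $\gamma$. Then $\bigcup_n\mathbb B_{\alpha_n}^+$ is dense, and every $\pi_{\alpha_n}[R]$-bounded subset of $\mathbb B_{\alpha_n}^+$ is $R$-bounded. Apply the induction hypothesis for each $n$.

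*Case 2: $\gamma$ has uncountable cofinality.* By the ccc, $R\subseteq\mathbb B_\alpha$ for some $\alpha<\gamma$. The preimage under $\pi_\alpha$ of an $R$-bounded subset of $\mathbb B_\alpha^+$ is $R$-bounded. Apply the induction hypothesis at $\alpha$.

*Case 3: $\gamma=\alpha+1$.* For $r\in R$, let $\dot r$ be the $P_\alpha$-name for its image in the quotient algebra, which is the completion of $\dot Q_\alpha$. By the ccc and the regularity of $\mu$, there are $\theta<\mu$ and names $\dot T_\xi$, for $\xi<\theta$, forced to be $\{\dot r:r\in R\}$-bounded sets covering $\dot Q_\alpha$. Put
$$e(r,\xi)=\|\dot r\text{ is compatible with every member of }\dot T_\xi\|\in\mathbb B_\alpha,$$
and let $R_\xi=\{e(r,\xi):r\in R\}$.

Each $R_\xi$ is countable. So for each $\xi$ we can cover $P_\alpha$ by fewer than $\mu$ many $R_\xi$-bounded sets $S$. For each resulting pair $(\xi,S)$, let
$$S'=\{(p,\dot q):p\in S,\ p\Vdash\dot q\in\dot T_\xi\}.$$
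There are fewer than $\mu$ such sets, and their union is dense. It remains to show that each $S'$ is $R$-bounded.

Let $\{r_n:n\in\omega\}\subseteq R$ have join $1$, and put $u_n=r_0\vee\dots\vee r_n\in R$. It is forced that $\bigvee_n\dot r_n=1$. By the choice of $\dot T_\xi$, the increasing sequence $\langle e(u_n,\xi)\rangle$ therefore has join $1$. Since $S$ is $R_\xi$-bounded, there is a single $n$ such that every $p\in S$ is compatible with $e(u_n,\xi)$.

If $(p,\dot q)\in S'$, then a common extension of $p$ and $e(u_n,\xi)$ forces that $\dot q$ is compatible with $\dot u_n$. Hence $(p,\dot q)$ is compatible with $u_n$, and so with one of $r_0,\dots,r_n$. $\square$

**Lemma 3.2.** *If $P$ is $\mu$-mild in a model $W$, then $P$ forces $\mathfrak d^W\le\max(\mathfrak d,\mu)$.*

*Proof.* Work in $W$. Given a name $\dot f$ for an element of $\omega^\omega$, apply mildness to
$$R=\{\|\dot f(k)\le v\|:k,v\in\omega\}.$$
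For each piece $S$ of the cover there is $h_S\in\omega^\omega$ such that, for every $k$, each member of $S$ is compatible with $\|\dot f(k)\le h_S(k)\|$. If $z\in\omega^\omega$ and some $q\in S$ forces $z(k)\le\dot f(k)$ for all $k\ge k_0$, then $z(k)\le h_S(k)$ for all $k\ge k_0$.

So if some condition forces a family of $\theta$ names to be dominating, the associated functions $h_S$ form a dominating family in $W$ of size at most $\theta\cdot\mu$. $\square$

Let $\mathbb A_\mu$ be Hechler's poset for adding an almost disjoint family [H]. A condition consists of a finite set $F_r\subseteq\mu$, a number $n_r$, and a function $r:F_r\times n_r\to2$. We have $r'\le r$ if $F_{r'}\supseteq F_r$, $n_{r'}\ge n_r$, $r'\supseteq r$, and for each $i\in[n_r,n_{r'})$ at most one $\alpha\in F_r$ satisfies $r'(\alpha,i)=1$.

This poset is ccc. Its generic rows are infinite, pairwise almost disjoint sets $A_\alpha\subseteq\omega$, for $\alpha<\mu$. For $\delta<\mu$, the conditions with $F_r\subseteq\delta$ form a complete subposet $\mathbb A_\delta$. The following proof adapts the arguments of [BF, Me] to mildness.

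**Lemma 3.3.** *In an $\mathbb A_\mu$-generic extension, every $\mu$-mild poset forces that $\{A_\alpha:\alpha<\mu\}$ is a maximal almost disjoint family.*

*Proof.* Suppose that $b\ne0$ forces $\dot z\subseteq\omega$ to be infinite and almost disjoint from every $A_\alpha$. Let
$$R=\{-b\}\cup\{\|i\in\dot z\|:i\in\omega\}.$$
Write $\{q:0<q\le b\}$ as a union of $R$-bounded sets $S_\xi$, for $\xi<\theta$, where $\theta<\mu$. Let $Z_\xi$ be the family of finite $s\subseteq\omega$ such that no member of $S_\xi$ forces $s\cap\dot z=\emptyset$.

For finite $F\subseteq\mu$ and $k\in\omega$, the element $b$ forces that $\dot z$ is not contained in $k\cup\bigcup_{\alpha\in F}A_\alpha$. By $R$-boundedness,
$$\text{for all }\xi,F,k,\text{ some }s\in Z_\xi\text{ is disjoint from }k\cup\bigcup_{\alpha\in F}A_\alpha.\tag{1}$$
By the ccc and the regularity of $\mu$, the sequence $\langle Z_\xi:\xi<\theta\rangle$ has an $\mathbb A_\delta$-name for some $\delta<\mu$. Some $r_0\in\mathbb A_\delta$ in the generic filter forces (1) for all finite $F\subseteq\delta$. We claim that
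$$\text{for all }\xi,k,\text{ some }s\in Z_\xi\text{ is contained in }A_\delta\setminus k.\tag{2}$$

Fix $\xi$ and $k$. Let $r\le r_0$ be a condition with $\delta\in F_r$ and $n_r\ge k$. Restrict $r$ to the rows below $\delta$. By (1), this restriction has an extension $r'\in\mathbb A_\delta$ for which there is $s\subseteq[n_r,n_{r'})$ such that $r'\Vdash s\in\dot Z_\xi$ and $r'$ vanishes on $(F_r\cap\delta)\times s$.

Extend $r\cup r'$ to $(F_r\cup F_{r'})\times n_{r'}$ by putting $1$ on $\{\delta\}\times s$ and $0$ at all other new entries. The result is below both $r$ and $r'$, and forces $s\subseteq\dot A_\delta\setminus k$. Genericity now gives (2).

Finally, choose $0<q\le b$ and $k$ with $q\Vdash\dot z\cap A_\delta\subseteq k$. Take $\xi$ with $q\in S_\xi$, and $s$ as in (2). Then $q$ forces $s\cap\dot z=\emptyset$, contradicting $s\in Z_\xi$. $\square$

## 4. The covering forcing

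We use a variant of the poset of [G] and [AZ, Definition 2.1].

Let $G$ be a closed graph on a Polish space $X$. Let $\langle X_n:n\in\omega\rangle$ be a sequence of compact subsets of $X$ in which every term occurs infinitely often. Let $Y$ be their topological sum, and let $G^*$ be the disjoint sum of the graphs $G\restriction X_n$. Then $G^*$ is a closed graph on a locally compact Polish space. If $G^*$ has a crowd or a perfect clique, then so does one of the summands, and hence so does $G$. Within $Y$, all graph notions refer to $G^*$.

Fix a countable base $\mathcal U$ of relatively compact open subsets of $Y$ that contains $\emptyset$ and is closed under finite unions. The poset $\mathbb Q$ consists of the pairs $p=(a_p,U_p)$ such that
$$a_p\subseteq Y\text{ is a finite anticlique},\qquad U_p\in\mathcal U,\qquad a_p\cap\overline{U_p}=\emptyset.$$
Put $q\le p$ if $a_q\supseteq a_p$ and $U_q\supseteq U_p$. Thus $p$ and $q$ are compatible exactly when $a_p\cup a_q$ is an anticlique disjoint from $\overline{U_p}\cup\overline{U_q}$.

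**Lemma 4.1.** *The poset $\mathbb Q$ adds countably many compact $G$-anticliques covering the ground model points of $\bigcup_nX_n$. If $\mathbb Q$ is ccc and $\mathrm{MA}_\theta$ holds, where $\theta$ is infinite, then every subset of $\bigcup_nX_n$ of size at most $\theta$ is covered by countably many compact $G$-anticliques.*

*Proof.* We use two kinds of dense sets.

First, let $O_0,O_1\in\mathcal U$ have disjoint closures. We claim that the conditions $p$ with no edge between $\overline{O_0}\setminus U_p$ and $\overline{O_1}\setminus U_p$ are dense. Given $(a,U)$, the compact set $G^*\cap(\overline{O_0}\times\overline{O_1})$ misses $a^2$. It therefore misses $O^2$ for some open $O\supseteq a$. Cover the compact set $(\overline{O_0}\cup\overline{O_1})\setminus O$ by some $U'\in\mathcal U$ whose closure misses $a$. Then $(a,U\cup U')$ is as required.

Second, for $x\in\bigcup_nX_n$, the conditions $p$ for which $a_p$ contains a copy of $x$ are dense. Indeed, $a_p\cup\overline{U_p}$ meets only finitely many summands, while infinitely many summands contain a copy of $x$.

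Let $g$ be a filter meeting the countably many dense sets of the first kind. Then $K=Y\setminus\bigcup_{p\in g}U_p$ is a closed anticlique containing $a_p$ for all $p\in g$. This also holds in a generic extension, since the absence of edges between two given compact sets is absolute. The traces of $K$ on the summands are compact $G$-anticliques. They cover every $x$ whose dense set of the second kind is met by $g$. $\square$

A *cell* is a tuple $\sigma=(U,O_0,\dots,O_{m-1})$ of members of $\mathcal U$ with pairwise disjoint closures, such that there is no edge between $\overline{O_i}$ and $\overline{O_j}$ for $i\ne j$. For $x$ in the compact space $L_\sigma=\prod_{i<m}\overline{O_i}$, put
$$p^\sigma_x=(\{x_0,\dots,x_{m-1}\},U)\in\mathbb Q.$$
There are countably many cells. Since $G^*$ is closed, every condition has the form $p^\sigma_x$.

The next lemma is essentially known ([T, G]; see [AZ, Theorem 3.9(1)]). We include a proof.

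**Lemma 4.2.** *If $G$ has no perfect clique, then $\mathbb Q$ is ccc.*

*Proof.* An uncountable antichain yields a cell $\sigma$ and an uncountable $Z\subseteq L_\sigma$ such that any distinct $x,y\in Z$ satisfy $x_i\mathrel{G^*}y_i$ for some $i$. Shrink $Z$ so that each coordinate is constant or injective on it, and then so that it has no isolated points. Let $I$ be the set of injective coordinates. In this proof, "open" means nonempty and relatively open in $Z$.

Say that $i\in I$ *splits* an open set $O$ if there are open $O',O''\subseteq O$ with $x_i\mathrel{G^*}y_i$ for all $x\in O'$ and $y\in O''$. Every open $O$ is split by some $i$. To see this, take the product of two disjoint open subsets of $O$. It is covered by the finitely many relatively closed sets $\{(x,y):x_i\mathrel{G^*}y_i\}$, for $i\in I$, so one of these has nonempty interior.

It follows that some $i\in I$ splits every open subset of some open set. Otherwise, shrinking once for each $i$ would give an open set that no $i$ splits.

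Fix this $i$. Build a nested scheme of open sets $O_s$, for $s\in2^{<\omega}$, with $x_i\mathrel{G^*}y_i$ for all $x\in O_{s0}$ and $y\in O_{s1}$. By shrinking at each step, arrange that the closures $F_s$ of their $i$-th projections have vanishing diameters and satisfy $F_{s0}\cap F_{s1}=\emptyset$. Since $G^*$ is closed, $F_{s0}\times F_{s1}\subseteq G^*$. The resulting Cantor set is a clique. $\square$

**Lemma 4.3.** *If $G$ has no crowd, then $\mathbb Q$ is $\aleph_1$-mild.*

The limit argument below is modelled on [AZ, Theorem 3.9(3)]. Arguments of this kind go back to Miller [Mi].

*Proof.* A perfect clique is a crowd, so $\mathbb Q$ is ccc. Let $R\subseteq\mathbb Q$ be countable, and put $D=\bigcup_{q\in R}a_q$.

By Proposition 2.2 applied to $G^*$, we can write $Y=\bigcup_nY_n$ with every $Y_n$ being $D$-loose. Finite unions of $D$-loose sets are $D$-loose, so we may assume that the $Y_n$ increase. The countably many sets
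$$S_{\sigma,n}=\{p^\sigma_x:x\in L_\sigma\text{ and }x_i\in Y_n\text{ for all }i\}$$
then cover $\mathbb Q$. We show that each is $R$-bounded.

Suppose that $S_{\sigma,n}$ is not. Then there are a predense set $\{q_j:j\in\omega\}\subseteq R$ and points $x^l\in L_\sigma$, with coordinates in $Y_n$, such that $p^\sigma_{x^l}$ is incompatible with $q_0,\dots,q_l$. Passing to a subsequence, assume that $x^l\to x\in L_\sigma$.

The condition $p^\sigma_x$ is compatible with some $q=q_j$. We obtain a contradiction by showing that $p^\sigma_{x^l}$ is compatible with $q$ for all large $l$.

The conditions $p^\sigma_{x^l}$ have the same open set as $p^\sigma_x$, and its closure misses $a_q$. Also $x_i\notin\overline{U_q}$, so $x_i^l\notin\overline{U_q}$ for large $l$. It remains to show, for each $i$ and each $y\in a_q$, that $x_i^l\notin N(y)$ for large $l$.

* If $x_i\ne y$, then $x_i$ lies outside the closed set $N(y)\cup\{y\}$. So does $x_i^l$ for large $l$.
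* If $x_i=y$, then the points $x_i^l\in Y_n$ converge to $y\in D$. Since $Y_n$ is $D$-loose, they are eventually outside $N(y)$. $\square$

When $G$ is tame, we choose the $X_n$ to cover $X$ and write $\mathbb Q_G$ for the resulting poset.

## 5. Proofs of the main theorems

Let $\mathcal M$ denote the meager ideal.

**Proposition 5.1.** *Let $G$ be any graph on a Polish space $X$ with $\kappa(G)\ne\infty$. Then*
$$\kappa(G)\le\min(\mathfrak d,\mathrm{non}(\mathcal M))\qquad\text{and}\qquad\rho(G)\ge\mathrm{cov}(\mathcal M).$$

*Proof.* Remove from $X$ all open sets that are covered by countably many compact anticliques. By the Lindelöf property, the removed set is itself so covered. Hence the remaining closed set $F$ is nonempty, and every compact anticlique meets $F$ in a relatively nowhere dense set. In particular $F$ is perfect, and the two inequalities involving $\mathcal M$ follow.

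If $X$ is not $\sigma$-compact, then $\kappa(G)\le\mathfrak b\le\mathfrak d$ by Hurewicz's theorem. So assume that $X$ is $\sigma$-compact. A nonempty relatively open subset of $F$ is then $\sigma$-compact and nonmeager in $F$, so it contains an edge. Fix edges $\{u_n^0,u_n^1\}\subseteq F$ such that every such subset contains the $n$-th edge for infinitely many $n$.

For a compact anticlique $K$, choose $m_K\in\omega^\omega$ such that, for each $n$, the set $K$ misses one of the two balls $B(u_n^j,2^{-m_K(n)})$, $j<2$.

Given $f\in\omega^\omega$, build a Cantor scheme of nonempty relatively open sets $O_s\subseteq F$ with vanishing diameters, and numbers $n_s\ge|s|$, such that
$$\overline{O_{sj}}\subseteq O_s\cap B(u_{n_s}^j,2^{-f(n_s)})\qquad(j<2).$$
Let $C_f$ be the resulting Cantor set. If $m_K\le^*f$, then for all sufficiently long $s$, the set $K$ misses one of $O_{s0}$ and $O_{s1}$. So $K\cap C_f$ is finite.

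Choose $\aleph_1$ points from $C_f$ for each $f$ in a dominating family of size $\mathfrak d$. Given countably many compact anticliques $K$, a single such $f$ dominates all the functions $m_K$. These anticliques then cover only countably many points of $C_f$, so they do not cover the chosen points. $\square$

### Proof of Theorem B

**The model.** First force with the product of $\mathbb A_\mu$ and the poset adding $\lambda$ Cohen reals. Call the extension $W$. It satisfies $\mathfrak d=\mathfrak c=\lambda=\lambda^{<\mu}$. It is an $\mathbb A_\mu$-generic extension of the Cohen extension, so Lemma 3.3 applies in $W$.

Over $W$, perform a finite support iteration consisting of $\nu$ consecutive blocks, each of length $\lambda$. Let $W_\xi$ be the model at the start of block $\xi$. In $W_\xi$, list in length $\lambda$ all codes of tame closed graphs on Polish spaces and all partial orders on nonzero ordinals below $\mu$. The stages of the block treat the entries of this list in turn.

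* For a graph $G$, force with $\mathbb Q_G$ as computed in the current model. By Corollary 2.3, $G$ is still tame there.
* For a partial order, force with it if it is ccc in the current model. Otherwise force trivially.

The usual induction counting names shows that every initial part of the iteration has a dense subset of size at most $\lambda$ and forces $\mathfrak c=\lambda=\lambda^{<\mu}$. So the lists exist, and $\mathfrak c=\lambda$ in the final model.

Every iterand is $\mu$-mild, either by Lemma 4.3 or because it has size less than $\mu$. By Theorem 3.1, the whole iteration is $\mu$-mild in $W$. By the ccc and the regularity of $\nu$, every set of fewer than $\nu$ reals or ordinals in the final model belongs to some $W_\xi$.

**The standard invariants.** In the final model, $\mathrm{MA}_\theta$ holds for all $\theta<\mu$. It suffices to consider a ccc order on an ordinal below $\mu$, together with fewer than $\mu$ dense sets. These belong to some $W_\xi$. The order is ccc in every intermediate model containing it, so block $\xi$ adds the required filter.

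It follows that $\mathfrak b\ge\mu$. Lemma 3.3 gives $\mathfrak a\le\mu$, so $\mathfrak b=\mathfrak a=\mu$. By Lemma 3.2, $\lambda\le\max(\mathfrak d,\mu)=\mathfrak d$, so $\mathfrak d=\lambda$.

Cohen forcing occurs in every block. Choose one Cohen real from each. Every meager set contains fewer than $\nu$ of these reals, and any family of fewer than $\nu$ meager sets misses one of them. Thus
$$\mathrm{non}(\mathcal M)\le\nu\le\mathrm{cov}(\mathcal M).\tag{3}$$

**The graph invariants.** Let $G$ be a closed graph on a Polish space $X$ in the final model, with $\kappa(G)\ne\infty$.

Suppose that $G$ is tame. For all sufficiently large $\xi<\nu$, its code belongs to $W_\xi$, and $G$ is tame there. By Lemma 4.1, block $\xi$ adds countably many compact anticliques covering $X\cap W_\xi$. Hence $\kappa(G)\ge\nu$ and $\rho(G)\le\nu$. Proposition 5.1 and (3) give equality in both cases.

Suppose that $G$ is not tame. By Corollary 2.3, $\kappa(G)\le\mu$ and $\rho(G)\ge\lambda$. Singletons are anticliques, so $\rho(G)=\lambda$. If $G$ has a perfect clique, then any $\aleph_1$ points of it witness $\kappa(G)=\aleph_1$.

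Finally, suppose that $G$ is not tame and has no perfect clique. Let $A\subseteq X$ have size less than $\mu=\mathfrak b$. Since $X$ is a continuous image of $\omega^\omega$, the set $A$ is covered by countably many compact sets $X_n$, which we list with infinite repetitions. The associated poset $\mathbb Q$ is ccc by Lemma 4.2. By Lemma 4.1, $A$ is covered by countably many compact anticliques. So $\kappa(G)=\mu$. $\square$

### Proof of Theorem A

Proposition 2.2 shows that (1), (2) and (3) are equivalent.

Assume (1). Apply Theorem B with $\mu=\aleph_1$, $\nu=\aleph_2$ and $\lambda=\aleph_3^{\aleph_0}$. In the extension $G$ is still tame. Either $\kappa(G)=\infty$ and $\rho(G)\le\aleph_0$, or $\kappa(G)=\rho(G)=\aleph_2$. In both cases the extension witnesses (5) and (6).

Clearly (5) implies (4). Each of (4) and (6) implies (1) by Corollary 2.3. $\square$

## 6. Examples

For a partial function $c$ from $\omega$ to $2$, write $[c]=\{x\in2^\omega:c\subseteq x\}$.

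The first example shows that Theorem A applies to strictly more graphs than the theorem of Adams and Zapletal, even on the Cantor space. The idea of reading neighbours from disjoint sets of coordinates comes from Todorcevic's graph [T].

**Proposition 6.1.** *There is a triangle-free closed graph on $2^\omega$ with uncountable chromatic number.*

*Proof.* Put $\ell_n=2^{n+1}$ and $I_n=\{\ell_n(2j+1):j\in\omega\}$. The sets $I_n$ are pairwise disjoint and consist of even numbers. For $x$ with $x(n)=0$, define $f_n(x)\in2^\omega$ by
$$f_n(x)(i)=\begin{cases}x(i)&\text{if }i<n,\\ 1-x(i)&\text{if }n\le i<\ell_n,\\ x(\ell_n(2j+1))&\text{if }i=\ell_n+j.\end{cases}$$
Let $G$ have the edges $\{x,f_n(x)\}$, where $x(n)=0$. The endpoints of such an edge first differ at $n$, and each $f_n$ is continuous on a compact domain. So $G$ is closed.

*There are no triangles.* Suppose that $\{x,y,z\}$ is a triangle. Let $k$ be the first coordinate at which the three points do not all agree, say $x(k)\ne y(k)=z(k)$. If $x(k)=0$, then $y=f_k(x)=z$, which is impossible. So $f_k(y)=x=f_k(z)$, and therefore $y$ and $z$ agree on $I_k$.

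By symmetry, we may assume that $z=f_n(y)$ for some $n>k$. The number $\ell_n-\ell_k=\ell_k(2^{n-k}-1)$ belongs to $I_k\cap[n,\ell_n)$. So $y$ and $z$ differ at a point of $I_k$, a contradiction.

*The chromatic number is uncountable.* Let $A_m$, for $m\in\omega$, be anticliques. We find a point outside all of them.

Let $U_m$ be the union of the basic open sets in which $A_m$ is meager, and let $O_m=2^\omega\setminus\overline{U_m}$. Then $A_m\setminus O_m$ is meager, and $A_m$ is nonmeager in every nonempty open subset of $O_m$. Choose dense open sets $H_m$ such that $H=\bigcap_mH_m$ misses $\bigcup_m(A_m\setminus O_m)$.

Call a partial function $c$ *admissible* if its domain is the union of a finite set and finitely many sets $I_n$, and $H\cap[c]$ is comeager in $[c]$. The empty function is admissible. Extending an admissible function at finitely many coordinates preserves admissibility.

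We build an increasing sequence of admissible functions. At stage $m$, first extend the current function at finitely many coordinates to obtain $c$ with $[c]\subseteq H_m$. If $[c]\cap O_m=\emptyset$, the stage ends.

Otherwise, choose $w\in[c]\cap O_m$. Take an odd $n$ so large that $[w\restriction n]\subseteq O_m$ and $\operatorname{dom}c$ misses $\{n\}\cup I_n$. Extend $c\cup(w\restriction n)$ to a function $e$ with domain $\operatorname{dom}c\cup\ell_n$ and $e(n)=0$. Then $e$ is admissible, and its domain misses $I_n$.

All points $f_n(x)$ with $x\in[e]$ have the same initial segment $t$ of length $\ell_n$. Since $t$ extends $w\restriction n$, we have $[t]\subseteq O_m$. For $z\in2^\omega$, let $e_z$ extend $e$ by $e_z(\ell_n(2j+1))=z(j)$ for all $j$.

By the Kuratowski–Ulam theorem [K, 8.41], $e_z$ is admissible for comeager many $z$. The set $\{z:t^\frown z\in A_m\}$ is nonmeager. Choose $z$ with both properties, and end the stage with $e_z$. Every point of $[e_z]$ is adjacent to $t^\frown z\in A_m$, so $[e_z]\cap A_m=\emptyset$.

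Let $x\in2^\omega$ extend all the functions constructed. Then $x\in H$, and for each $m$ either $x\notin O_m$ or $x\notin A_m$. Since $H$ misses $A_m\setminus O_m$, we have $x\notin A_m$ in both cases. $\square$

Next we consider Todorcevic's graph, as defined in [AZ, Example 5.1]. Fix pairwise disjoint infinite sets $a_n\subseteq\omega$, and let $g_n$ be the increasing enumeration of $a_n\cup n$. The graph joins each $x\in2^\omega$ to every $x\circ g_n$ different from $x$. It is closed.

**Proposition 6.2.** *Todorcevic's graph $G$ is not tame. Hence ZFC proves $\kappa(G)\le\mathfrak b$.*

*Proof.* Let $\mathcal F$ consist of the sets $[c]$ for which $\operatorname{dom}c$ is contained in the union of a finite set and finitely many $a_n$. Given $A=[c]\in\mathcal F$, choose any $y\in A$.

For all large $n$, the set $a_n$ misses $\operatorname{dom}c$. For such $n$, define $c'$ on $a_n\cup n$ by $c'(g_n(i))=y(i)$. The domains of $c$ and $c'$ meet only below $n$, where both functions agree with $y$. So $c\cup c'$ is a function. Extend it at one more coordinate to a function $c''$ that disagrees with $y$.

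Then $B=[c'']$ is a closed member of $\mathcal F$ that omits $y$, and $B\subseteq A\cap N(y)\cap[y\restriction n]$. Apply Lemma 2.1 and Proposition 2.2. $\square$

Adams and Zapletal showed that their theorem fails for the $F_\sigma$ graph of eventual equality [AZ, Example 5.8]. That graph has a crowd. The following one has none, and the whole space is loose.

**Proposition 6.3.** *There is an $F_\sigma$ graph $G$ on $3^\omega$ with finite components and $\kappa(G)\le\mathfrak b$.*

*Proof.* Write $\operatorname{supp}x=\{n:x(n)\ne0\}$. Join two distinct points if they have the same finite support. The graph has countably many edges, and its components are finite.

For a compact anticlique $K$ and $n\in\omega$, let
$$C_{K,n}=\{\operatorname{supp}x: x,y\in K,\ \operatorname{supp}x=\operatorname{supp}y,\ x(n)\ne y(n)\}.$$
This is a continuous image of a compact subset of $K^2$. It contains no finite set, so it is a compact subset of $[\omega]^\omega$.

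Take $B\subseteq[\omega]^\omega$ of size $\mathfrak b$ that is not covered by countably many compact subsets of $[\omega]^\omega$. For each $b\in B$, choose $\aleph_1$ points with support $b$. Suppose that compact anticliques $K_i$, for $i\in\omega$, cover all the chosen points. Then for each $b\in B$, some $K_i$ contains two points with support $b$. Hence $B\subseteq\bigcup_{i,n}C_{K_i,n}$, a contradiction. $\square$
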